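\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\title{Containers for simple hypergraphs by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the container theorem of Saxton and Thomason for simple hypergraphs
using one run of a greedy procedure and one double count. The argument also
applies directly to the enumeration of $H$-free hypergraphs.
\end{abstract}

\section{Introduction}

A set of vertices in a hypergraph $G$ is \emph{independent} if no edge lies
inside it. A family $\mathcal C$ of vertex sets is a collection of
\emph{containers} for $G$ if each independent set lies inside some member of
$\mathcal C$. The aim is to find a small such family whose members span few
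edges.

For graphs the idea goes back to Kleitman and Winston~\cite{KW}. Saxton and
Thomason~\cite{ST1} constructed containers for regular \emph{simple}
hypergraphs, a hypergraph being simple if any two vertices lie in at most one
edge. General theorems were then proved by Balogh, Morris and
Samotij~\cite{BMS} and by Saxton and Thomason~\cite{ST2}.

This note gives a short proof of the following result, which is the main
theorem of~\cite{ST3}. An \emph{$r$-graph} is an $r$-uniform hypergraph, and
we assume $r\ge2$ throughout.

\begin{theorem}[\cite{ST3}]\label{thm:main}
Let $0<\delta<1$, and let $G$ be a simple $r$-graph with $n$ vertices and
average degree $d$, where $d$ is sufficiently large in terms of $r$
and~$\delta$. Then there is a family $\mathcal C$ of subsets of $V(G)$ such
that
\begin{itemize}
\item each independent set is contained in some $C\in\mathcal C$,
\item $e(G[C])<\delta e(G)$ for all $C\in\mathcal C$,
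\item $|\mathcal C|\le 2^{\beta n}$, where $\beta=d^{-1/(2r-1)}$.
\end{itemize}
\end{theorem}

The proof in~\cite{ST3} uses random sampling to discard a fixed proportion of
the degree measure, and then iterates. Short proofs of general container
theorems have since been found by Bernshteyn, Delcourt, Towsner and
Tserunyan~\cite{BDTT}, by Nenadov and Pham~\cite{NP}, and by Campos and
Samotij~\cite{CS}; the last two papers contain the simplest that we know.
Nenadov and Pham build hypergraphs of lower uniformity, apply induction to
them, and iterate the resulting lemma. They also need the maximum degree to be
comparable with the average, so a further reduction is required to reach
Theorem~\ref{thm:main}. Campos and Samotij give two proofs, neither of which
iterates. One maintains an auxiliary antichain of forbidden sets, and controls
its weight and the weights of its links. The other works in the hard-core
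model, and recovers a statement about edges through Janson's inequality.

Here the only data are two sets $S\subset C$. Vertices are examined one at a
time, and each one examined is either added to $S$ or removed from $C$. The
stopping rule makes $C$ sparse, and a double count makes $S$ small. There is no
randomness, induction on~$r$, iteration or auxiliary hypergraph, and irregular
degrees need no attention. The theorems of~\cite{BDTT,NP,CS} are more general
than ours, since they exploit the degrees of sets of every size, while we use
only the degrees of pairs.

The closest earlier argument is the proof of~\cite[Theorem~A]{CS}. Our rule of
treating the shortest constraints first appears there, as does its purpose,
which is to stop degrees from overshooting a threshold. Our procedure may be
seen as a pared-down form of that algorithm. Classifying edges by how many of
their vertices lie in the independent set, or in a sample from it, is a device
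used in~\cite{ST3} and by Nenadov~\cite{N}. What we add is the double count,
which allows the procedure to be run on $G$ itself and replaces the analysis of
the auxiliary hypergraph.

The proof gives $\beta=O(d^{-1/(r-1)}\log d)$, with the implied constant
depending on $r$ and~$\delta$. This is stronger than Theorem~\ref{thm:main}
and is of the order obtained in~\cite{ST2}. Bounds of this order also follow
from~\cite[Theorem~D]{CS}, so the novelty lies in the proof.

\section{Heavy vertices}\label{sec:heavy}

Let $G$ be an $r$-graph on a set $V$ of $n\ge1$ vertices, in which any two
vertices lie in at most $\Delta$ edges, where $\Delta\ge1$. For
Theorem~\ref{thm:main} only $\Delta=1$ is needed. Fix a real number $k\ge1$,
and label the vertices $1,\dots,n$.

\begin{defn}
Given $S\subset C\subset V$, call the vertices of $C\setminus S$
\emph{undecided}. For $1\le j\le r$, a \emph{$j$-edge} is an edge of $G[C]$
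with at most $j$ undecided vertices. An undecided vertex is \emph{$j$-heavy}
if it lies in at least $\Delta k^{j-1}$ of the $j$-edges.
\end{defn}

Two facts are immediate when $S$ is a subset of an independent set~$I$. First,
a $1$-heavy vertex is not in $I$, because it forms an edge with vertices
of~$S$. Secondly, every edge of $G[C]$ is an $r$-edge and has an undecided
vertex, so
\begin{equation}\label{eq:sparse}
e(G[C])<\Delta k^{r-1}n\qquad\text{if no vertex is $r$-heavy.}
\end{equation}

All the work is in the next theorem.

\begin{theorem}\label{thm:core}
With $G$, $\Delta$ and $k$ as above, one can assign to each independent set $I$
two sets $S$ and $C$, with $S\subset I\subset C$, so that
\begin{itemize}
\item $C$ is determined by $S$,
\item $e(G[C])<\Delta k^{r-1}n$,
\item $|S|\le 2(r-1)n/k$.
\end{itemize}
\end{theorem}

The idea is to decide heavy vertices until none remain. Putting a $j$-heavy
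vertex into $S$ turns at least $\Delta k^{j-1}$ edges into $(j-1)$-edges. If we
always take $j$ as small as possible, then no vertex can accumulate more than
$2\Delta k^{j-2}$ of the $(j-1)$-edges made in this way. As there are only $n$
vertices, this can happen at most $2n/k$ times for each~$j$.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Start with $S=\emptyset$ and $C=V$, and repeat the following step for as long
as some vertex is $j$-heavy for some~$j$.
\begin{quote}
Take the least $j$ for which there is a $j$-heavy vertex, and let $v$ be the
$j$-heavy vertex of smallest label. If $v\in I$, add $v$ to~$S$. Otherwise
remove $v$ from~$C$.
\end{quote}
Each step decides one vertex, so the procedure stops, and
$S\subset I\subset C$ throughout. At the end \eqref{eq:sparse} gives the bound
on $e(G[C])$. A chosen vertex lies in $I$ exactly when it lies in the final set
$S$, so the whole run can be reproduced from $S$. Thus $S$ determines~$C$.

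Let $S_j$ consist of the vertices that were added to $S$ at a step using the
value~$j$. We have seen that $S_1=\emptyset$. It therefore suffices to fix $j$
with $2\le j\le r$ and show that $|S_j|\le 2n/k$.

List the vertices in the order in which they were decided, and put those never
decided at the end in any order. At the step when $v$ joins $S_j$, do the
following for each $j$-edge $f$ containing $v$: send a token along $f$ from $v$
to the vertex $u$ of $f$ that comes next after $v$ in the list. Such a $u$
exists, since otherwise $f\subset S\subset I$. No vertex of $f$ is decided
between $v$ and $u$, so
\begin{equation}\label{eq:persist}
\text{after this step, $f$ is a $(j-1)$-edge for as long as $u$ is undecided.}
\end{equation}
At least $\Delta k^{j-1}|S_j|$ tokens are sent in all.

Now consider a vertex $u$ that receives tokens, and the last step at which it
does so. The tokens it received earlier came along distinct edges, because in
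any edge only the predecessor of $u$ can send to~$u$. At the start of this step
$u$ is undecided, so by \eqref{eq:persist} these edges are all $(j-1)$-edges.
But $u$ is not $(j-1)$-heavy, by the minimality of $j$, so there are fewer than
$\Delta k^{j-2}$ of them. During the step $u$ receives at most $\Delta$ more
tokens, since each comes along an edge containing both $u$ and the sender.
Hence every vertex receives at most
$\Delta k^{j-2}+\Delta\le2\Delta k^{j-2}$ tokens, and so
\[
\Delta k^{j-1}|S_j|\le 2\Delta k^{j-2}n .
\]
This gives $|S_j|\le 2n/k$.
\end{proof}

When $r=2$ and $\Delta=1$, the $1$-heavy vertices are the neighbours of $S$,
and the $2$-heavy vertices are the undecided ones of degree at least $k$ in
$G[C]$. In that case the procedure is a form of the Kleitman--Winston
algorithm.

To obtain the main theorem we need only count the possible sets~$S$. For
$0<q\le1$, the number of subsets of $V$ of size at most $qn$ is at most
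\begin{equation}\label{eq:count}
\sum_{X\subset V}q^{|X|-qn}=q^{-qn}(1+q)^n\le(3/q)^{qn}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta=1$, $k=(\delta d/r)^{1/(r-1)}$ and $q=2(r-1)/k$. For large $d$ we
have $k\ge1$ and $q\le1$. Let $\mathcal C$ be the family of sets $C$ given by
Theorem~\ref{thm:core}. Each independent set lies in a member of $\mathcal C$,
and each member satisfies $e(G[C])<\delta dn/r=\delta e(G)$.
By~\eqref{eq:count},
\[
\frac{\log_2|\mathcal C|}{n}\le q\log_2(3/q)
=O_{r,\delta}\bigl(d^{-1/(r-1)}\log d\bigr),
\]
which is less than $d^{-1/(2r-1)}$ once $d$ is large in terms of $r$
and~$\delta$.
\end{proof}

\section{Applications}

The degree measure theorem, from which Theorem~\ref{thm:main} is derived
in~\cite{ST3}, can now be recovered as a consequence. The degree measure of $C$
is $\mu(C)=\sum_{v\in C}d(v)/(re(G))$, where $d(v)$ is the degree of~$v$. An
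edge not inside $C$ has at most $r-1$ vertices in $C$, so
$\sum_{v\in C}d(v)\le(r-1)e(G)+e(G[C])$. Taking $\delta=1/2$ in
Theorem~\ref{thm:main} gives $\mu(C)<1-1/(2r)$, which implies the bound
$1-1/(4r^2)$ of~\cite{ST3}.

The principal application in~\cite{ST3} is to \emph{$H$-free} $\ell$-graphs,
that is, those containing no copy of a fixed $\ell$-graph~$H$. Write
$\mathrm{ex}(N,H)$ for the greatest number of edges in an $H$-free $\ell$-graph
on $[N]=\{1,\dots,N\}$, and let
$\pi(H)=\lim_{N\to\infty}\mathrm{ex}(N,H)/\binom N\ell$. We assume that $H$ has
at least two edges and no isolated vertices.

\begin{theorem}\label{thm:hfree}
Given $H$ and $\epsilon>0$, there is a constant $c$ such that, for all large
$N$, some family $\mathcal C$ of $\ell$-graphs on $[N]$ has the following
properties:
\begin{itemize}
\item each $H$-free $\ell$-graph on $[N]$ is contained in a member of
$\mathcal C$,
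\item each $C\in\mathcal C$ has at most $\epsilon N^{v(H)}$ copies of $H$ and
at most $(\pi(H)+\epsilon)\binom N\ell$ edges,
\item $\log|\mathcal C|\le cN^{\ell-1/(e(H)-1)}\log N$.
\end{itemize}
\end{theorem}

The corresponding bound in~\cite{ST3} is $N^{\ell-1/(2e(H))}$. The bound
in~\cite{ST2} is at least as good as ours, and usually better. Any of them
yields the next corollary: count the subgraphs of the members of $\mathcal C$
for the upper bound, and the subgraphs of one extremal $\ell$-graph for the
lower bound.

\begin{cor}
There are $2^{(\pi(H)+o(1))\binom N\ell}$ $H$-free $\ell$-graphs on~$[N]$.
\end{cor}

This is due to Erd\H{o}s, Frankl and R\"odl~\cite{EFR} for graphs, and to
Nagle, R\"odl and Schacht~\cite{NRS} in general.

The hypergraph that encodes copies of $H$ is usually not simple, and
in~\cite{ST3} a separate probabilistic lemma is used to pass to a simple
subhypergraph. Since Theorem~\ref{thm:core} allows $\Delta>1$, we can omit that
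step. The one outside result needed for this application is supersaturation.

\begin{prop}[Erd\H{o}s and Simonovits~\cite{ES}]\label{prop:super}
For each $\ell$-graph $H$ and $\epsilon>0$ there is $\eta>0$ such that, for
large $N$, every $\ell$-graph on $[N]$ with more than
$(\pi(H)+\epsilon)\binom N\ell$ edges has more than $\eta N^{v(H)}$ copies
of~$H$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:hfree}]
Write $r=e(H)$ and $h=v(H)$, so that $h\ge\ell+1$, and take $\eta\le\epsilon$
as in Proposition~\ref{prop:super}. Let $G$ be the $r$-graph whose vertices are
the $n=\binom N\ell$ subsets of $[N]$ of size $\ell$, and whose edges are the
edge sets of the copies of~$H$. Subsets of $V(G)$ are $\ell$-graphs on $[N]$,
and the independent ones are those that are $H$-free.

Two distinct $\ell$-sets cover at least $\ell+1$ points, so they lie together
in at most $\Delta=h!\,N^{h-\ell-1}$ copies of~$H$. Let $\mathcal C$ be the
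family of sets $C$ given by Theorem~\ref{thm:core} with
$k=(\eta N/h!)^{1/(r-1)}$. The number of copies of $H$ in a member $C$ is
\[
e(G[C])<\Delta k^{r-1}n\le\eta N^h,
\]
and Proposition~\ref{prop:super} then bounds the number of edges of~$C$.
Finally, \eqref{eq:count} with $q=2(r-1)/k$ gives
$\log|\mathcal C|\le qn\log(3/q)=O(N^{\ell-1/(r-1)}\log N)$.
\end{proof}

\end{document}
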